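\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\La}{\Lambda}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\textbf{Small manifold covers of the moduli space of curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Level $3$ structures give the moduli space of curves of genus $g$ a
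manifold cover of degree about $3^{2g^2}$. We show that the least degree of a
manifold cover defined by a level structure is $\exp((c+o(1))g^{3/2})$, where
$c=8\sqrt{2-2^{3/4}}$. Nilpotent level structures give the same asymptotics. For
abelian varieties, the exponent $2$ cannot be lowered.
\end{abstract}

\section{Introduction}

\noindent The moduli space $\cM_g$ of curves of genus $g\geq 2$ is an orbifold
whose fundamental group is the mapping class group $\Mod_g$ of a closed oriented
surface $\Sigma$. Its finite manifold covers, which carry universal curves,
correspond to the torsion free subgroups of finite index in $\Mod_g$. The usual way
to produce one is to impose a level structure. We call $\La<\Mod_g$ a \emph{level
subgroup} if it contains the kernel of the action on $H_1(\Sigma;\Z/N)$ for some
$N$. By Serre's lemma \cite{Serre}, that kernel is torsion free when $N\geq 3$. For
$N=3$ its index is about $3^{2g^2+g}$. This raises two questions.

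\begin{ques}
\textsl{Must the logarithm of the degree of a manifold cover of $\cM_g$ grow
quadratically with $g$?}
\end{ques}

\begin{ques}
\textsl{What is the least index $t(g)$ of a torsion free level subgroup of
$\Mod_g$?}
\end{ques}

\noindent We answer the first question in the negative and the second
asymptotically. \smallskip

\noindent The least index of a torsion free subgroup was determined for Fuchsian
groups by Edmonds--Ewing--Kulkarni \cite{EEK}, and was studied for Kleinian groups
by Jones--Reid \cite{JR}. Much less is known for $\Mod_g$. The refinements of
Serre's lemma by Silverberg--Zarhin \cite{SZ} show that it is enough to fix a
Lagrangian subspace modulo $5$ pointwise, but the logarithm of the index is still
quadratic in $g$. We know of no earlier construction that is subquadratic. In the
other direction, Berrick--Gebhardt--Paris \cite{BGP} proved that for $g\geq 3$ every
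proper subgroup of $\Mod_g$ has index at least $2^{g-1}(2^g-1)$. Our main theorem
identifies both the exponent and the constant for level subgroups.

\begin{thm}\label{Main}
As $g\to\infty$,
\[ \log t(g)=(c+o(1))\,g^{3/2},\qquad c=8\sqrt{2-2^{3/4}}=4.5127\dots \]
\end{thm}

\begin{cor}\label{Cover}
The orbifold $\cM_g$ has a manifold cover of degree $\exp((c+o(1))g^{3/2})$.
\end{cor}

\noindent The saving comes from fixing a few homology classes modulo many primes,
in place of all classes modulo one prime. Here is a simple form of the construction,
valid in every genus. For $k$ near $\sqrt g$ it already gives covers of degree
$\exp(O(g^{3/2}))$.

\begin{thm}\label{Rigid}
Let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis for the first homology of a
compact Riemann surface, and let $2\leq k\leq g$. An automorphism of the surface is
the identity if it fixes
\begin{itemize}
\item[(a)] $a_1,\dots,a_k$ modulo $2$,
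\item[(b)] $a_1,b_1$ modulo every odd prime $p\leq (g-1)/(k-1)$, and
\item[(c)] $a_1,b_1,a_2,b_2$ modulo $4g-4$.
\end{itemize}
\end{thm}

\noindent Level structures can also be modeled on nonabelian quotients of
$\pi=\pi_1(\Sigma)$ (see \cite{DM,PdJ}). We call $\La$ a \emph{nilpotent level
subgroup} if it contains the kernel of $\Mod_g\to\Out(\pi/N)$ for some
characteristic subgroup $N$ with $\pi/N$ finite and nilpotent. Every level subgroup
is of this kind, and the larger class does no better.

\begin{thm}\label{Nilpotent}
The least index of a torsion free nilpotent level subgroup of $\Mod_g$ is
$\exp((c+o(1))g^{3/2})$, with $c$ as in Theorem \ref{Main}.
\end{thm}

\noindent We do not prove a matching lower bound for arbitrary subgroups of finite
index (see Section \ref{Final}). Our last result shows that the exponent $3/2$ is
special to curves. For the moduli space of principally polarized abelian varieties,
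the answer to Question 1 is yes.

\begin{thm}\label{Abelian}
For large $g$, every torsion free subgroup of $\Sp_{2g}(\Z)$ has index greater than
$2^{g^2/100}$.
\end{thm}

\section{Preliminaries}\label{Prelim}

\paragraph{Notation.} The letters $p,q$ denote primes, and $\{x\}$ is the
fractional part of $x$. We fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of
$H_1(\Sigma;\Z)$, and we identify homology with cohomology by Poincar\'e duality.
A \emph{section} of a group is a quotient of a subgroup. Subgroups of profinite
groups are closed, and a profinite group is \emph{perfect} if its finite quotients
are. The phrase ``for large $g$'' refers to an absolute constant.

\paragraph{2.1.} We use \cite{FM} for standard facts on mapping class groups. By a
theorem of Nielsen, a mapping class of prime order $p$ is represented by a
diffeomorphism $f$ of order $p$. If $f$ has $r$ fixed points and
$\Sigma/\langle f\rangle$ has genus $h$, then
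\begin{equation}\label{RH}
2g-2=p(2h-2)+r(p-1).
\end{equation}
We call $h$ the \emph{quotient genus}. The lifts of the powers of $f$ to the
universal cover form a group
\begin{equation}\label{Pres}
\Delta=\Big\langle \alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\gamma_1,\dots,\gamma_r
\ \Big|\ \prod_i[\alpha_i,\beta_i]\prod_j\gamma_j,\ \gamma_1^p,\dots,\gamma_r^p
\Big\rangle .
\end{equation}
Here $\Delta/\pi\cong\Z/p$, and each $\gamma_j$ has nonzero image in $\Z/p$. Hence
$r\neq 1$. By (\ref{RH}) we have $p\leq 2g+1$, and $r=0$ forces $p\mid g-1$.
Conversely, for odd $p$, every solution of (\ref{RH}) with $h\geq 0$ and $r\geq 2$
is realized by a mapping class of order $p$. Indeed, there are $r$ nonzero residues
modulo $p$ with sum zero, and these define a cyclic branched cover. \smallskip

\noindent Let $\eta\in\Sp_{2g}(\Z)$ have order $p$, and let its fixed space over
$\Q$ have dimension $2h$. When $\eta$ comes from a mapping class of order $p$, this
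$h$ is the quotient genus. For $q\neq p$, the average of the powers of $\eta$ is a
self-adjoint idempotent on $\Z_q^{2g}$. Therefore the fixed space of $\eta$ in
$\F_q^{2g}$ is nondegenerate of dimension $2h$.

\paragraph{2.2.} For $1\leq k\leq g$, let $\cP_k$ be the set of odd primes $p$ such
that $\Mod_g$ has an element of order $p$ and quotient genus at least $k$. By
(\ref{RH}),
\begin{equation}\label{PrimeBound}
p\leq (g-1)/(k-1)\qquad\text{for } p\in\cP_k,\ k\geq 2.
\end{equation}
Set
\[ \Theta_g(k)=\sum_{p\in\cP_k}\log p,\qquad
M(g)=\min_{1\leq k\leq g}\big(2k\log 2+4\Theta_g(k)\big). \]

\begin{lemma}\label{Count}
$M(g)=(c+o(1))\sqrt g$.
\end{lemma}

\noindent This is a statement about primes, and we prove it in Section
\ref{CountSect}.

\paragraph{2.3.} We need one consequence of the classification of finite simple
groups.

\begin{thm}\label{Liebeck}
There is an $m_0$ with the following property. Let $m\geq m_0$, let $q$ be prime,
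and let $B<\Sp_{2m}(\F_q)$ be irreducible of order at least $q^{3m^2/2}$. Then
either $B=\Sp_{2m}(\F_q)$, or $q=2$ and $B$ is one of the groups
$\Omega^{\pm}_{2m}(\F_2)$, $\mathrm{O}^{\pm}_{2m}(\F_2)$.
\end{thm}

\noindent This is contained in Liebeck's bounds for the orders of irreducible
subgroups of classical groups \cite{Liebeck} (see also \cite[Chapters 4 and 5]{KL}).
All the other irreducible subgroups have order at most $q^{m^2+O(m)}$.

\paragraph{2.4.} The map $\Mod_g\to\Sp_{2g}(\Z)$ is onto, and its kernel is the
Torelli group. The group $\Sp_{2g}(\Z)$ is dense in $\prod_q\Sp_{2g}(\Z_q)$, and by
\cite{BMS} this product is its profinite completion. So the level subgroups are
the preimages of the open subgroups of the product. Equivalently, they are the
subgroups of finite index that contain the Torelli group.

\section{Proof of Theorem \ref{Main}}\label{MainSect}

\noindent In this section we show that
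\begin{equation}\label{Formula}
\log t(g)=gM(g)+O(g\log g).
\end{equation}
With Lemma \ref{Count}, this gives Theorem \ref{Main} and Corollary \ref{Cover}.

\subsection{The upper bound}

\noindent Two classes pulled back from $\Sigma/\langle f\rangle$ have intersection
number divisible by $p$. With finite coefficients there can be many invariant
classes that are not pulled back, and we need a statement that covers these too.

\begin{lemma}\label{Isotropic}
Let $f$ be an orientation preserving diffeomorphism of $\Sigma$ of prime order $p$.
Put $n=p$ if $p$ is odd and $n=4$ if $p=2$.
\begin{itemize}
\item[(a)] If $f$ has a fixed point, then $u\cdot v\equiv 0\pmod p$ for all
$f$--invariant $u,v\in H^1(\Sigma;\Z/n)$.
\item[(b)] If $f$ has no fixed point, then the intersection form has rank at most
$2$ on the $f$--invariant part of $H^1(\Sigma;\F_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
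(a) In the notation of (\ref{Pres}), $\Delta=\pi\rtimes\langle\gamma_1\rangle$. The
homomorphism $(u,v)\colon\pi\to(\Z/n)^2$ is invariant under conjugation by
$\gamma_1$, so it extends to a homomorphism $\psi\colon\Delta\to(\Z/n)^2$ with
$\psi(\gamma_1)=0$. Let $E$ be the set $(\Z/n)^2\times\Z/p$ with the product
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'). \]
This is the central extension of $(\Z/n)^2$ whose class is the cup product of the
two coordinates modulo $p$. In $E$ we have
\[ (x,y,z)^p=\Big(px,\ py,\ \tbinom p2 xy\Big). \]
If $px=py=0$, the last entry vanishes as well. For odd $p$ this is because
$p\mid\binom p2$, and for $p=2$ it is because $x$ is even. So every lift of
$\psi(\gamma_j)$ to $E$ has trivial $p$th power.

Lift the images of all the generators other than $\gamma_r$ arbitrarily, and use the
long relation in (\ref{Pres}) to define the lift of $\psi(\gamma_r)$. All the
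relations hold, so $\psi$ lifts to $E$. In particular $(u,v)$ lifts to $E$, which
means that $u\cup v=0$ in $H^2(\Sigma;\F_p)$.

(b) There is an exact sequence
\[ H^1(\Sigma/\langle f\rangle;\F_p)\longrightarrow H^1(\Sigma;\F_p)^f
\longrightarrow H^2(\Z/p;\F_p)=\F_p . \]
The image of the first map is isotropic, since the covering has degree $p$. An
alternating form with an isotropic subspace of codimension at most one has rank at
most $2$.
\end{proof}

\noindent For $1\leq k\leq g$, let $\La_k$ be the level subgroup of mapping classes
that fix $a_1,\dots,a_k$ modulo $2$, fix $a_1,b_1$ modulo every $p\in\cP_k$, and fix
$a_1,b_1,a_2,b_2$ modulo $4g-4$.

\begin{prop}\label{Upper}
The group $\La_k$ is torsion free, and
\[ \log[\Mod_g:\La_k]\leq g\big(2k\log 2+4\Theta_g(k)\big)+8g\log(4g-4). \]
\end{prop}

\begin{proof}
A class modulo $N$ has at most $N^{2g}$ images, and this gives the bound on the
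index. Suppose that $\La_k$ contains an element of prime order $p$, represented by
$f$ as in 2.1.

If $f$ has no fixed point, then $p\mid g-1$. So $f$ fixes $a_1,b_1,a_2,b_2$ modulo
$p$, contrary to Lemma \ref{Isotropic}(b).

Now let $f$ have a fixed point. If $p=2$, then $f$ fixes $a_1,b_1$ modulo $4$,
contrary to Lemma \ref{Isotropic}(a). If $p$ is odd, the fixed space of $f$ modulo
$2$ is nondegenerate of dimension $2h$ and contains an isotropic subspace of
dimension $k$. Hence $h\geq k$ and $p\in\cP_k$. Then $f$ fixes $a_1,b_1$ modulo $p$,
again contrary to Lemma \ref{Isotropic}(a).
\end{proof}

\noindent The best choice of $k$ gives the upper bound in (\ref{Formula}). Theorem
\ref{Rigid} also follows. By (\ref{PrimeBound}), an automorphism as in that theorem
represents an element of finite order in $\La_k$. So it is isotopic to the identity,
and hence equal to it.

\subsection{The lower bound}

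\noindent We show that every torsion free level subgroup pays, up to a small error,
one of the prices appearing in the definition of $M(g)$. As in
\cite[Section 3]{McR}, we decide whether a congruence subgroup meets a conjugacy
class of torsion elements by passing to $q$--adic closures. From now on $g$ is large.

\paragraph{1. Subgroups of small index over a finite field.}

\begin{lemma}\label{Small}
Let $V=\F_q^{2g}$, and let $B<\Sp(V)$ have index $q^D$ with $D\leq g^2/100$. There
are $B$--invariant subspaces $R\subset U\subset R^\perp$, with $R$ isotropic and
$W=U/R$ nondegenerate, that have the following properties. Write $\dim W=2(g-w)$.
\begin{itemize}
\item[(a)] $w\leq 3g/100$ and $D\geq 2w(g-w)$.
\item[(b)] Let $B_0$ be the subgroup of $B$ acting trivially on $R$, $R^\perp/U$
and $V/R^\perp$. The image of $B_0$ in $\Sp(W)$ contains a group $S$, where either
$S=\Sp(W)$, or $q=2$ and $S=\Omega^{\pm}(W)$.
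\item[(c)] If $q$ is odd and $D<4g-5$, then $B=\Sp(V)$ or $B$ preserves a line.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be maximal among the invariant isotropic subspaces. Put $a=\dim R$ and
$n=g-a$. Every invariant subspace of $R^\perp/R$ is nondegenerate, since its radical
is invariant and isotropic. So $R^\perp/R$ is an orthogonal sum of irreducible
subspaces, of dimensions $2m_i$ with $\sum m_i=n$.

There are at least $q^{a(4g-3a+1)/2}$ isotropic subspaces of dimension $a$, as one
sees from the open Bruhat cell. The formula
$|\Sp_{2n}(\F_q)|=q^{2n^2+n}\prod_{i=1}^n(1-q^{-2i})$ shows that
$\prod_i\Sp_{2m_i}(\F_q)$ has index at least $q^{4\sum_{i<j}m_im_j}$ in
$\Sp_{2n}(\F_q)$. Therefore
\begin{equation}\label{Index}
D\geq \tfrac12\,a(4g-3a+1)+4\sum_{i<j}m_im_j .
\end{equation}
The first term is at least $ag/2$, so $a\leq g/50$. Let $W=U/R$ be a largest
summand. Put $\dim W=2m$ and $b=n-m$, so that $w=a+b$. The first term of
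(\ref{Index}) is at least $2an$, and the second equals $2(n^2-\sum m_i^2)\geq 2bn$.
This gives $b\leq g/100$ and $D\geq 2wn\geq 2w(g-w)$, which proves (a).

The elements of $\Sp(V)$ that preserve $R$ and $U$ and act trivially on the three
spaces in (b) form a group that maps onto $\Sp(W)$. The group $B_0$ has index at
most $q^D$ in it. So the image of $B_0$ has order at least
$q^{2m^2-D}\geq q^{3m^2/2}$. This image is normal in the image of $B$, which is
irreducible and is therefore one of the groups in Theorem \ref{Liebeck}. A normal
subgroup of order greater than $2$ in one of those groups contains its commutator
subgroup. This proves (b).

If $a\geq 2$, the first term of (\ref{Index}) is at least $4g-5$. The second term is
always at least $4bm$. So if $b\geq 1$ and $a=0$, then $D\geq 4b(g-b)\geq 4g-4$. If
$b\geq 1$ and $a=1$, then $D\geq 2g-1+4m>4g$. Under the hypotheses of (c) we thus
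have $b=0$ and $a\leq 1$. When $a=0$, part (b) gives $B=\Sp(V)$.
\end{proof}

\noindent The stabilizer of a line has index at least $q^{2g-1}$. So (c), applied in
genus $g-1$, shows that for odd $p$
\begin{equation}\label{MinDegree}
\text{every proper subgroup of }\PSp_{2g-2}(\F_p)\text{ has index at least }
p^{2g-3}.
\end{equation}

\paragraph{2. Separating the primes.} With a view to Section \ref{NilSect}, we work
in a product $G=\prod_qG_q$ of profinite groups. We assume that each $G_q$ comes
with a surjection $\rho_q\colon G_q\to\Sp_{2g}(\F_q)$ whose kernel is a pro--$q$
group. The basic example is $G_q=\Sp_{2g}(\Z_q)$. For an open subgroup $K<G$, let
$K^q$ be its projection to $G_q$ and let $K_q=K\cap G_q$. Then $K_q$ is open and
normal in $K^q$, and
\begin{equation}\label{Sandwich}
\prod_qK_q\ \subset\ K\ \subset\ \prod_qK^q .
\end{equation}

\begin{lemma}\label{Sections}
Let $m\geq g/2$. The group $K^q/K_q$ has no section isomorphic to
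$\PSp_{2m}(\F_q)$. If $q=2$, it has none isomorphic to $\Omega^\pm_{2m}(\F_2)$.
\end{lemma}

\begin{proof}
By Goursat's lemma, $K^q/K_q$ is a section of $\prod_{q'\neq q}G_{q'}$. A nonabelian
simple section of it is therefore a section of $\Sp_{2g}(\F_{q'})$ for some
$q'\neq q$.

A $q$--subgroup of $\GL_{2g}(\F_{q'})$ is monomial over the algebraic closure. Its
diagonal part is generated by $2g$ elements. The quotient by the diagonal part is a
$q$--group of permutations of $2g$ letters, so it has order at most $q^{2g}$. Hence
every such subgroup is generated by $4g$ elements, and so is every section of
$\Sp_{2g}(\F_{q'})$ that is a $q$--group. But the simple groups in the statement
contain elementary abelian $q$--groups of rank $(m-1)(m-2)/2>4g$.
\end{proof}

\paragraph{3. A criterion for torsion.} Suppose that $[G:K]\leq 2^{g^2/100}$. Then
Lemma \ref{Small} applies to every $B_q=\rho_q(K^q)$. Fix subspaces as in the lemma,
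let $w_q$ be the resulting integer, and set $w(K)=\max_qw_q$.

\begin{prop}\label{Criterion}
Let $[G:K]\leq 2^{g^2/100}$ and $p\geq 5$. Let $\eta=(\eta_q)\in G$ satisfy
$\eta^p=1$, and suppose that for all $q\neq p$ the fixed space of $\rho_q(\eta_q)$
has dimension $2h$, where $h>w(K)$. Assume the following.
\begin{itemize}
\item[(C1)] No proper subgroup of $G_p$ of index less than $p^{4g-5}$ maps onto
$\Sp_{2g}(\F_p)$.
\item[(C2)] The element $\eta_p$ lies in a perfect subgroup $P<G_p$ such that
$\rho_p(P)$ is the stabilizer of a nonzero vector.
\end{itemize}
If $[G_p:K^p]<p^{4g-5}$, then $K$ contains a conjugate of $\eta$.
\end{prop}

\begin{proof}
By (\ref{Sandwich}), it is enough to conjugate each $\eta_q$ into $K_q$.
\smallskip

\noindent \textbf{The primes $q\neq p$.} We use the notation of Lemma \ref{Small}
for $B=B_q$. Let $L$ consist of the elements of $K^q$ that map into $B_0$ and act on
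$W$ by an element of $S$. The natural map $\lambda\colon L\to S$ is onto. Its kernel
is a pro--$q$ group, because it acts unipotently on $V$. The subgroup
$\lambda(L\cap K_q)$ is normal in $S$, and the quotient is a section of $K^q/K_q$.
Every proper normal subgroup of $S$ is central, so Lemma \ref{Sections} gives
$\lambda(L\cap K_q)=S$.

Put $x=\rho_q(\eta_q)$ and write $V=V_0\perp V_1$, where $V_0$ is the fixed space of
$x$. Since $h>w_q$, we have $\dim V_1\leq\dim W-2$. We claim that some $s\in S$ acts
on $W$ as the orthogonal sum of a copy of $(V_1,x)$ and a trivial module. This is
clear when $S=\Sp(W)$. Suppose that $S=\Omega^\pm(W)$. The number of quadratic forms
refining the alternating form on $V_1$ is a power of $2$, so $x$ preserves one of
them. Add a trivial summand of dimension $\dim W-\dim V_1\geq 2$, with a quadratic
form chosen so that the sum has the Arf invariant of $W$. This yields an element of
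$\mathrm{O}^\pm(W)$. It has odd order, so it lies in $S$.

As $\ker\lambda$ is pro--$q$, the element $s$ lifts to some $y\in L\cap K_q$ with
$y^p=1$. The action of $y$ on $V$ is semisimple, and it is trivial on $R$,
$R^\perp/U$ and $V/R^\perp$. Hence $(y-1)V$ lies in $U$ and maps isometrically onto
$(s-1)W\cong V_1$. Its orthogonal complement is the fixed space of $y$. It follows
that $\rho_q(y)$ is conjugate to $x$ in $\Sp(V)$.

After conjugating $\eta_q$, we may assume that $\rho_q(\eta_q)=\rho_q(y)$. Then
$\langle\eta_q\rangle$ and $\langle y\rangle$ are Sylow $p$--subgroups of
$(\ker\rho_q)\langle y\rangle$, so they are conjugate by an element of $\ker\rho_q$.
This conjugates $\eta_q$ into $K_q$. \smallskip

\noindent \textbf{The prime $p$.} The group $P$ is an extension of
$\Sp_{2g-2}(\F_p)$ by a pro--$p$ group. Since $P$ is perfect, each of its nontrivial
finite quotients maps onto $T=\PSp_{2g-2}(\F_p)$.

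We first conjugate $P$ into $K^p$. If $B_p=\Sp_{2g}(\F_p)$, then $K^p=G_p$ by (C1).
Otherwise $B_p$ preserves a line, by Lemma \ref{Small}(c). Let $Q<G_p$ be the
stabilizer of this line. After conjugating $P$ and $\eta_p$, we have $P\subset Q$.
Since $[G_p:Q]\geq p^{2g-1}$,
\[ d=[P:P\cap K^p]\leq[Q:K^p]<p^{2g-4}. \]
Suppose that $d>1$. Then the group of permutations induced by $P$ on the $d$ cosets
maps onto $T$. Stabilizing the cosets one at a time gives a chain of subgroups of
this permutation group. The chain ends in the trivial group, and each term has index
at most $d$ in the one before. The first term that does not map onto $T$ gives a
proper subgroup of $T$ of index at most $d$, contrary to (\ref{MinDegree}). So
$P\subset K^p$.

Now $P/(P\cap K_p)$ is a section of $K^p/K_p$, so it does not map onto $T$, by Lemma
\ref{Sections}. It is therefore trivial, and $\eta_p\in K_p$.
\end{proof}

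\noindent The set of $\gamma\in G$ with $\gamma\eta\gamma^{-1}\in K$ is open. So the
conjugating element in Proposition \ref{Criterion} can be taken from any dense
subset of $G$.

\begin{lemma}\label{Conditions}
Let $p\geq 5$ and $G_p=\Sp_{2g}(\Z_p)$. Then (C1) holds, and (C2) holds for every
element that fixes a primitive vector of $\Z^{2g}$.
\end{lemma}

\begin{proof}
The Frattini quotient of $\ker\rho_p$ is the Lie algebra $\mathfrak{sp}_{2g}(\F_p)$,
an irreducible module of dimension $2g^2+g$. Let $H<G_p$ map onto $\Sp_{2g}(\F_p)$
and have index less than $p^{4g-5}$. The image of $H\cap\ker\rho_p$ in the Lie
algebra is a submodule of codimension less than $4g$, so it is everything. Hence
$H=G_p$.

For (C2), take $P$ to be the stabilizer of the vector. It is the semidirect product
of a Heisenberg group and the perfect group $\Sp_{2g-2}(\Z_p)$. Since $p$ is odd, the
abelianization of the Heisenberg group is $\Z_p^{2g-2}$, and this module has no
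coinvariants because $-1\in\Sp_{2g-2}(\Z_p)$. So $P$ is perfect.
\end{proof}

\paragraph{4. Proof of the lower bound in (\ref{Formula}).} Let $\La$ be a torsion
free level subgroup of least index. It is the preimage of an open subgroup $K$ of
$G=\prod_q\Sp_{2g}(\Z_q)$ of the same index. By Proposition \ref{Upper} and Lemma
\ref{Count}, $\log[G:K]=O(g^{3/2})$. In particular $[G:K]\leq 2^{g^2/100}$.

Let $w=w(K)$ be attained at the prime $q_0$, and put $k=w+1$. Lemma \ref{Small}(a)
gives $\log[G_{q_0}:K^{q_0}]\geq 2w(g-w)\log 2$. Hence $w=O(\sqrt g)$, and
\begin{equation}\label{CostOne}
\log[G_{q_0}:K^{q_0}]\geq 2gk\log 2-O(g).
\end{equation}
Let $p\in\cP_k$ with $p\nmid 3q_0(g-1)$. There is a mapping class of order $p$ and
quotient genus $h>w$. As $h\geq 1$, it fixes a primitive homology class. None of its
conjugates lies in $\La$, and $\Mod_g$ has dense image in $G$. So Proposition
\ref{Criterion} and Lemma \ref{Conditions} give
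\begin{equation}\label{CostTwo}
[G_p:K^p]\geq p^{4g-5}.
\end{equation}
All primes in $\cP_k$ are at most $2g+1$. Thus $\Theta_g(k)=O(g)$, and the primes we
excluded contribute $O(\log g)$ to $\Theta_g(k)$. Combining (\ref{Sandwich}),
(\ref{CostOne}) and (\ref{CostTwo}), we obtain
\[ \log[G:K]\geq 2gk\log 2+4g\,\Theta_g(k)-O(g\log g)\geq gM(g)-O(g\log g). \]
This completes the proof of (\ref{Formula}). \qed

\section{Proof of Lemma \ref{Count}}\label{CountSect}

\paragraph{Preliminaries.} Write $e(x)=e^{2\pi ix}$. We use a special case of the
equidistribution estimate of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and
Ter\"av\"ainen \cite[Section 1.3]{MRSTT}. If $J\subset[X,2X]$ is an interval and
$|N|\leq X^3$, then
\begin{equation}\label{Exp}
\sum_{p\in J}e(N/p)=\int_Je(N/y)\,\frac{dy}{\log y}+O\Big(\frac{X}{\log^2X}\Big).
\end{equation}
Take $X$ comparable to $\sqrt g$ and $N=-2jg$, where $j$ is a fixed nonzero integer.
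Integration by parts shows that the integral is bounded, so the sum is
$o(\sqrt g/\log g)$. By the prime number theorem and Weyl's criterion, the measures
\[ \frac1{\sqrt g}\sum_p(\log p)\,\delta_{(p/\sqrt g,\ \{-2g/p\})} \]
converge weakly to Lebesgue measure on $[\alpha,\beta]\times\R/\Z$, for all
$0<\alpha<\beta$.

\paragraph{The limit of $\Theta_g$.} Let $p$ be odd with $p\nmid g-1$. An element of
order $p$ then has $r\geq 2$. With $s=r-2$, equation (\ref{RH}) reads
$2g=2ph+s(p-1)$. This has an integer solution $h$ exactly when $s\equiv-2g\pmod p$,
and the least such $s\geq 0$ is $p\{-2g/p\}$. By 2.1,
\begin{equation}\label{Member}
p\in\cP_k\quad\Longleftrightarrow\quad \{-2g/p\}\leq\frac{2(g-pk)}{p(p-1)} .
\end{equation}
Let $k/\sqrt g\to\kappa\in(0,\infty)$ and write $p=x\sqrt g$. The bound in
(\ref{Member}) tends to $2(1-\kappa x)/x^2$, uniformly for $x$ in compact subsets of
$(0,\infty)$. The primes below $\varepsilon\sqrt g$ contribute
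$O(\varepsilon\sqrt g)$ to $\Theta_g(k)$, and those dividing $g-1$ contribute at
most $\log g$. Using (\ref{PrimeBound}) and the equidistribution above, we get
\[ \frac{\Theta_g(k)}{\sqrt g}\longrightarrow
I(\kappa)=\int_0^{1/\kappa}\min\Big(1,\frac{2(1-\kappa x)}{x^2}\Big)\,dx . \]

\paragraph{The minimum.} Put $F(\kappa)=2\kappa\log 2+4I(\kappa)$. Let
$\xi=\xi(\kappa)$ be the positive root of $\xi^2=2(1-\kappa\xi)$. Splitting the
integral at $\xi$ and using $2/\xi=\xi+2\kappa$, we find
\[ I(\kappa)=2\xi+2\kappa\log(\kappa\xi),\qquad
I'(\kappa)=-\int_\xi^{1/\kappa}\frac{2\,dx}{x}=2\log(\kappa\xi). \]
The product $\kappa\xi=1-\xi^2/2$ increases from $0$ to $1$ as $\kappa$ runs over
$(0,\infty)$. So $F$ attains its minimum where $\kappa\xi=2^{-1/4}$. At that point
$\xi^2=2-2^{3/4}$ and $F=8\xi=c$. This gives $\limsup M(g)/\sqrt g\leq c$.

For the reverse inequality, let $k_g$ attain the minimum defining $M(g)$. Then
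$k_g=O(\sqrt g)$, so it is enough to consider subsequences along which
$k_g/\sqrt g$ has a limit $\kappa\geq 0$. If $\kappa>0$, then
$M(g)/\sqrt g\to F(\kappa)\geq c$. Suppose that $\kappa=0$. Since $\Theta_g$ is
nonincreasing, for every $\varepsilon>0$ we have
\[ \liminf M(g)/\sqrt g\geq 4I(\varepsilon)\geq c-2\varepsilon\log 2 . \]
Letting $\varepsilon\to 0$ finishes the proof. \qed

\section{Theorem \ref{Main} for nilpotent level structures}\label{NilSect}

\noindent We now prove Theorem \ref{Nilpotent}. Only the lower bound is needed. Let
$\pi^{(q)}$ be the pro--$q$ completion of $\pi$, and let $G_q$ be the closure of the
image of $\Mod_g$ in $\Out(\pi^{(q)})$. The action on the Frattini quotient gives a
surjection $\rho_q\colon G_q\to\Sp_{2g}(\F_q)$ with pro--$q$ kernel. \smallskip

\noindent Since $\Mod_g$ is perfect for $g\geq 3$, the only simple quotient of $G_q$
is $\PSp_{2g}(\F_q)$. These groups are pairwise nonisomorphic, so Goursat's lemma
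shows that $\Mod_g$ has dense image in $G=\prod_qG_q$. A finite nilpotent group is
the product of its Sylow subgroups. Hence every nilpotent level subgroup is the
preimage of an open subgroup of $G$ of the same index.

\begin{lemma}\label{NilConditions}
Let $p\geq 5$ with $p\nmid g-1$. Then (C1) holds for $G_p$, and (C2) holds for the
image of every mapping class that fixes a primitive homology class.
\end{lemma}

\begin{proof}
Let $J$ be the closure of the Torelli group in $G_p$. It is a pro--$p$ group. By
2.4, $G_p/J$ is a quotient of $\prod_q\Sp_{2g}(\Z_q)$. The factors with $q\neq p$ are
perfect and map into the pro--$p$ group $(\ker\rho_p)/J$, so they map trivially. The
action on $H_1(\Sigma;\Z_p)$ therefore identifies $G_p/J$ with $\Sp_{2g}(\Z_p)$.

Let $V=\F_p^{2g}$ and $\omega=\sum a_i\wedge b_i$. By Johnson's computation of the
abelianization of the Torelli group \cite{Johnson}, the Frattini quotient of $J$ is
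a quotient of the module
\[ Y=\textstyle\bigwedge^3V/(\omega\wedge V). \]
Since $p\nmid g-1$, this module is irreducible \cite{PS}. Its dimension exceeds $4g$.

Let $H<G_p$ map onto $\Sp_{2g}(\F_p)$ and have index less than $p^{4g-5}$. By Lemma
\ref{Conditions}, $HJ=G_p$. The image of $H\cap J$ in the Frattini quotient of $J$ is
then a submodule of codimension less than $4g$, so it is everything. Hence
$J\subset H$ and $H=G_p$. This is (C1).

For (C2), we may assume that the fixed class is $a_1$. Let $P$ be the stabilizer of
$a_1\in H_1(\Sigma;\Z_p)$ in $G_p$. We saw in Lemma \ref{Conditions} that $P/J$ is
perfect, so it is enough to show that $Y$ has no $P$--coinvariants. Write
$V=\langle a_1,b_1\rangle\perp V'$, so that
\[ \textstyle\bigwedge^3V=\bigwedge^3V'\ \oplus\ (a_1\wedge b_1\wedge V')\ \oplus\
(a_1\wedge\bigwedge^2V')\ \oplus\ (b_1\wedge\bigwedge^2V'). \]
In the coinvariants, the element $-1\in\Sp(V')$ kills the first two summands, and
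the transvection $b_1\mapsto b_1+a_1$ kills the third. The $\Sp(V')$--coinvariants
of $\bigwedge^2V'$ are identified with $\F_p$ by the intersection form. So the
$P$--coinvariants of $\bigwedge^3V$ are spanned by the class $\tau$ of
$b_1\wedge a_2\wedge b_2$, and $b_1\wedge\omega$ has class $(g-1)\tau$. As $g-1$ is
invertible modulo $p$, the coinvariants of $Y$ vanish.
\end{proof}

\noindent Paragraph 4 of Section 3.2 used only the density of $\Mod_g$ in $G$ and
conditions (C1) and (C2) at primes $p\geq 5$ not dividing $g-1$. With Lemma
\ref{NilConditions} in place of Lemma \ref{Conditions}, it applies to a torsion free
nilpotent level subgroup of least index. The logarithm of that index is thus at
least $gM(g)-O(g\log g)$, and Theorem \ref{Nilpotent} follows from Lemma
\ref{Count}. \qed

\section{An application to abelian varieties}

\paragraph{Proof of Theorem \ref{Abelian}.} Suppose that a torsion free subgroup of
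$\Sp_{2g}(\Z)$ has index at most $2^{g^2/100}$. By 2.4, it is the preimage of an open
subgroup $K$ of $G=\prod_q\Sp_{2g}(\Z_q)$ of the same index. Lemma \ref{Small} gives
$w(K)\leq 3g/100$.

Let $5\leq p\leq g$. By 2.1, the surface of genus $(p-1)/2$ has a mapping class of
order $p$ with three fixed points and quotient genus $0$. Its matrix, extended by
the identity, is an element of order $p$ in $\Sp_{2g}(\Z)$. The fixed space of this
element has dimension $2h$ with $h=g-(p-1)/2>w(K)$. Proposition \ref{Criterion} and
Lemma \ref{Conditions} give $[G_p:K^p]\geq p^{4g-5}$. By the prime number theorem,
\[ \log[G:K]\geq(4g-5)\sum_{5\leq p\leq g}\log p=(4+o(1))g^2, \]
which is a contradiction for large $g$. \qed

\section{Final remarks}\label{Final}

\paragraph{1. Arbitrary covers.} Corollary \ref{Cover} bounds the least degree of any
manifold cover of $\cM_g$ from above. Our lower bound applies only to covers that
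come from nilpotent level subgroups. For arbitrary covers, the best lower bound we
know is that of \cite{BGP}. It would be interesting to decide whether a level
structure modeled on a group that is not nilpotent can lower the constant $c$ or the
exponent $3/2$.

\paragraph{2. Regular covers.} The covers of Corollary \ref{Cover} cannot be regular
when $g$ is large. For $g\geq 3$, the quotient of $\Mod_g$ by a proper normal level
subgroup maps onto some $\PSp_{2g}(\F_q)$, and so has order at least $2^{2g^2}$.

\paragraph{3. Marked points.} The kernel of the map from the pure mapping class group
with $n$ marked points to $\Mod_g$ is a pure surface braid group, which is torsion
free. The preimage of $\La_k$ is therefore torsion free. So $\cM_{g,n}$ has a
manifold cover of degree $\exp((c+o(1))g^{3/2})$, uniformly in $n$.

\end{document}
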